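\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\GN}{\mathcal{GN}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exm}[lem]{Example}

\begin{document}

\title{\textsc{The Product Formula for Groupoid Normalizers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B_i\subseteq M_i$, $i=1,2$, be inclusions of von Neumann algebras with separable preduals. We determine, in two settings, exactly when the groupoid normalizers of $B_1\vt B_2$ generate the tensor product of the two groupoid normalizing algebras. In the first, $B_1'\cap M_1\subseteq B_1$, and nothing is assumed about the types of the algebras or about the second inclusion. Here we compute the groupoid normalizing algebra of the tensor product. The product formula holds for every second inclusion if and only if no corner of the first has $L^\infty[0,1]\subseteq\B(L^2[0,1])$ as a tensor factor, and so it holds whenever $B_1$ is the range of a normal conditional expectation. We deduce that tensor products of completely singular subalgebras are completely singular, answering a question of Fang, and that every singular masa is simple in Takesaki's sense. In the second setting $M_1$ and $M_2$ are finite and both relative commutants are arbitrary. There the formula holds if and only if two sets of trace ratios have only the number $1$ in common.
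\end{abstract}

\section{Introduction}\label{sec1}

The position of a von Neumann algebra $B$ inside a larger one $M$ is reflected in the operators of $M$ which normalize it. Dixmier \cite{Dix} used the group $\cl N_M(B)$ of unitary normalizers to distinguish maximal abelian subalgebras (masas), calling a masa \emph{singular} when this group lies in $B$. Takesaki \cite{Tak63} approached the same structure from the commutant. A masa decomposes $M'$ as a direct integral of irreducible representations, and he called it \emph{simple} when these are pairwise inequivalent off a null set. For masas in finite von Neumann algebras the two notions agree, by work of Hahn \cite{Hahn} and Brothier \cite{Bro}.

For general subalgebras it is better to use the set of \emph{groupoid normalizers}
\[
\GN_M(B)=\{v\in M:\ v\text{ is a partial isometry},\ vBv^*\subseteq B,\ v^*Bv\subseteq B\}.
\]
Our subject is the product formula
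\begin{equation}\label{PF}
\GN_{M_1\vt M_2}(B_1\vt B_2)''=\GN_{M_1}(B_1)''\vt\GN_{M_2}(B_2)''.
\end{equation}
Inside $\mathrm{II}_1$ factors it is due to Sinclair, Smith, White and Wiggins \cite{SSWW} for singular masas, to Chifan \cite{Chi} for all masas, and to Smith, White and Wiggins \cite{SWW} for irreducible subfactors. Fang, Smith, White and Wiggins \cite[Theorem 5.5, Corollary 5.6]{FSWW} unified these results by proving \eqref{PF} when both $M_i$ are finite and both inclusions satisfy $B_i'\cap M_i\subseteq B_i$.

Fang, Smith and White \cite[Question 1.1]{FSW} then asked which pairs of inclusions satisfy \eqref{PF}, and which inclusions $B_1\subseteq M_1$ satisfy it for every $B_2\subseteq M_2$. They showed that the latter class contains the inclusions for which $B_1'\cap M_1=Z(B_1)$ is atomic, as well as the generator masas of free group factors. Earlier, Fang \cite{Fang} had asked about the case $\GN_{M_i}(B_i)''=B_i$ of \emph{completely singular} subalgebras, which includes singular masas in infinite algebras. The following two failures of \eqref{PF} are taken from \cite[Example 1.2]{FSW} and \cite[Example 1.1]{FSWW}. Throughout, we write
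\[
\D=L^\infty[0,1]\subseteq\B=\B(L^2[0,1]).
\]

\begin{exm}\label{Ex}
(a) The groupoid normalizers of the masa $\D\oplus\C$ in $\B(L^2[0,1]\oplus\C)$ generate $\B\oplus\C$. After tensoring with $\D\subseteq\B$ we have a diffuse masa in a type I factor, whose normalizers generate everything.

(b) Let $B=\C e+\C f\subseteq\mathbb M_3$, where $e$ and $f$ are orthogonal projections of ranks $2$ and $1$. Every groupoid normalizer of $B$ commutes with $e$, but there is a groupoid normalizer of $B\otimes B$ which moves $e\otimes f$ to $f\otimes e$.
\end{exm}

We will show that these examples display the only obstructions in their respective settings. The first is measured by the following invariants.

\begin{defn}\label{Defc}
An inclusion is \emph{absorbing} if it is isomorphic to one of the form $B_0\vt\D\subseteq M_0\vt\B$. Given $B\subseteq M$, let $c_M(B)$ be the supremum of the projections $p\in B$ for which the corner $pBp\subseteq pMp$ is absorbing. Define a von Neumann algebra $\cl S_M(B)\subseteq M$ by
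\[
\GN_{M\vt\B}(B\vt\D)''=\cl S_M(B)\vt\B.
\]
\end{defn}

The algebra on the left contains $1\otimes\B$, and so does have this form. The projection $c_M(B)$ is invariant under the inner automorphisms of $B$, so it lies in the center $Z(B)$.

\begin{thm}\label{MainA}
Let $B_i\subseteq M_i$, $i=1,2$, be inclusions of von Neumann algebras with separable preduals, and suppose that $B_1'\cap M_1\subseteq B_1$. Put $c_i=c_{M_i}(B_i)$ and $\cl S_i=\cl S_{M_i}(B_i)$. Then $\GN_{M_i}(B_i)''=\cl S_i\cap\{c_i\}'$ and
\begin{equation}\label{Exact}
\GN_{M_1\vt M_2}(B_1\vt B_2)''=(\cl S_1\vt\cl S_2)\cap\{(1-c_1)\otimes(1-c_2)\}'.
\end{equation}
Moreover:
\begin{enumerate}[\rm(i)]
\item Formula \eqref{PF} holds if and only if, for both $(i,j)=(1,2)$ and $(i,j)=(2,1)$, either $c_i=0$ or $c_j$ is central in $\cl S_j$.
\item Formula \eqref{PF} holds for all choices of $B_2\subseteq M_2$ if and only if $c_1=0$.
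\item We have $c_1=0$ if $Z(B_1)$ is atomic, or if there is a normal conditional expectation of $\GN_{M_1}(B_1)''$ onto $B_1$. In particular, $c_1=0$ if $M_1$ is finite.
\end{enumerate}
\end{thm}

Thus, in the groupoid normalizer theorem of \cite{FSWW}, both hypotheses on the second inclusion can be deleted, and finiteness of the first can be replaced by the condition $c_1=0$, which cannot be weakened. The approximation form of that theorem also carries over: whenever \eqref{PF} holds, each groupoid normalizer of $B_1\vt B_2$ is a $*$-strong limit of contractions which are linear combinations of tensors $w_1\otimes w_2$ with $w_i\in\GN_{M_i}(B_i)$. For separable preduals, Theorem \ref{MainA} contains the two results of \cite{FSW} quoted above and answers Fang's question positively (Corollary \ref{Sing}). It also shows that singular masas are simple without any trace or expectation (Corollary \ref{Simple}).

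For finite algebras we can dispense with the remaining relative commutant hypothesis.

\begin{defn}\label{DefRatio}
Let $B\subseteq M$ be finite, and let $\theta\colon pBp\to qBq$ be a $*$-isomorphism between nonzero corners of $B$. Let $L_\theta$ be the relative commutant of $\{\diag(b,\theta(b)):b\in pBp\}$ in the compression of $\mathbb M_2(M)$ by $\diag(p,q)$. It contains $e=\diag(p,0)$ and $f=\diag(0,q)$. We say that $\theta$ has \emph{ratio} $t>0$ if $\Delta(f)=t\Delta(e)$, where $\Delta$ is the center-valued trace of $L_\theta$. The set of all ratios which occur is denoted by $\Lambda_M(B)$.
\end{defn}

This set contains $1$ and is closed under $t\mapsto t^{-1}$. In Example \ref{Ex}(b) it is $\{1/2,1,2\}$, and it is $\{1\}$ whenever $B'\cap M\subseteq B$.

\begin{thm}\label{MainB}
Let $B_i\subseteq M_i$, $i=1,2$, be arbitrary inclusions of finite von Neumann algebras with separable preduals. Then \eqref{PF} holds if and only if
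\[
\Lambda_{M_1}(B_1)\cap\Lambda_{M_2}(B_2)=\{1\}.
\]
\end{thm}

We now outline the proofs. The basic construction used in \cite{FSWW} is not available for Theorem \ref{MainA}. We start instead from the idea, due to \cite{Fang,FSW}, of studying the automorphisms of $B'$ which fix $M'$. Disintegrating these over $Z(B)=L^\infty(X,\mu)$ leads to a groupoid over Takesaki's equivalence relation, and groupoid normalizers correspond to measures on this groupoid which live on graphs of nonsingular injections. A graph over $X_1\times X_2$ need not project to a graph over $X_1$, so we are forced to consider all measures with absolutely continuous marginals.

The main difficulty is to return from such measures to graphs. Lemma \ref{Match} does this when the conditional measures are nonatomic in both directions, by a random rounding followed by a Baire category argument. Section \ref{sec3} deals with the other measures by convolution, and identifies the exceptional ones as those which run between $c_M(B)$ and $1-c_M(B)$. Section \ref{sec4} proves Theorem \ref{MainA} and its corollaries. Theorem \ref{MainB} is proved in Section \ref{sec5} by an independent bimodule argument.

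Two limits of these results are illustrated at the end of Section \ref{sec4}. We give no criterion for infinite algebras when both relative commutants are unrestricted; that problem contains the cancellation problem for tensor products of factors. Also, the one-sided intertwiners treated in \cite{FSWW} do not satisfy the analogue of Theorem \ref{MainA}(ii).

\section{Notation and preliminaries}\label{sec2}

All von Neumann algebras act on separable Hilbert spaces, and all inclusions are unital. We write $\GN(B)$ when the containing algebra is clear. For a projection $p\in B$ we will use the standard identity
\begin{equation}\label{Cut}
(pBp)'\cap pMp=(B'\cap M)p.
\end{equation}
If $x$ is a product of two groupoid normalizers, then its polar decomposition $x=u|x|$ has $u\in\GN(B)$ and $|x|\in u^*uBu^*u$, by \cite[Lemma 2.11]{Fang}. Writing $|x|$ as a combination of unitaries of this corner, we see that the linear span of $\GN(B)$ is a $*$-algebra. It contains $B$ and $B'\cap M$. Kaplansky's density theorem now gives the approximation statement which follows Theorem \ref{MainA}.

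\begin{lem}\label{Quasi}
Let $B\subseteq M$ and $C\subseteq N$ be inclusions on Hilbert spaces, let $e\in Z(B)$ and $f\in Z(C)$ be projections, and let $\theta\colon B'e\to C'f$ be a $*$-isomorphism with $\theta(M'e)=N'f$. Then $f$ is a sum of range projections of partial isometries $v=fve$ satisfying $va=\theta(ae)v$ for $a\in B'$. For any such $v$ we have $p=v^*v\in B$ and $q=vv^*\in C$, and $v$ conjugates $pBp\subseteq pMp$ onto $qCq\subseteq qNq$.
\end{lem}

\begin{proof}
The identity representation of $B'e$ and $\theta$ are faithful and normal. Hence every nonzero subrepresentation of $\theta$ has a nonzero subrepresentation which embeds in the identity representation, and the first statement follows by maximality. The projections $p$ and $q$ commute with $B'$ and $C'$ respectively, and $v$ conjugates $M'p\subseteq B'p$ onto $N'q\subseteq C'q$. Now take commutants.
\end{proof}

The next lemma is a local form of \cite[Theorem 3.4]{FSW}. A \emph{partial symmetry} of $B\subseteq M$ will mean a $*$-isomorphism $\theta\colon B'e\to B'f$, where $e,f\in Z(B)$ are projections, such that $\theta(me)=mf$ for all $m\in M'$.

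\begin{lem}\label{Fix}
An element $a\in B'$ commutes with $\GN_M(B)$ if and only if $\theta(ae)=af$ for every partial symmetry $\theta\colon B'e\to B'f$. Consequently
\begin{equation}\label{Amp}
\GN_{M\vt\B(\ell^2)}(B\vt\B(\ell^2))''=\GN_M(B)''\vt\B(\ell^2).
\end{equation}
\end{lem}

\begin{proof}
For a partial symmetry $\theta$, the partial isometries $v$ of Lemma \ref{Quasi} commute with $M'$ and so lie in $\GN_M(B)$. If $a$ commutes with them, then $(\theta(ae)-a)v=0$ for each of them, and so $\theta(ae)=af$.

Conversely, let $v\in\GN_M(B)$, and let $e,f$ be the central supports in $B$ of $p=v^*v$ and $q=vv^*$. The composition $\theta$ of $B'e\cong B'p$, of $\Ad v\colon B'p\to B'q$ and of $B'q\cong B'f$ is a partial symmetry with $va=\theta(ae)v$. If $\theta(ae)=af$, then $va=av$.

Equation \eqref{Amp} follows, since amplification does not change the abstract inclusion $M'\subseteq B'$.
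\end{proof}

\begin{lem}\label{Corner}
Every nonzero projection $q\in B\vt\D$ dominates a nonzero projection in $B\vt\D$ which cuts $B\vt\D\subseteq M\vt\B$ down to an absorbing inclusion.
\end{lem}

\begin{proof}
We first find projections $p\in B$ and $z\in Z(B)\vt\D$ with $0\ne(p\otimes1)z\precsim q$ in $B\vt\D$. We may assume that $B$ is of type I, II or III. In types I and III, let $z$ be the central support of $q$, and let $p$ be an abelian projection of central support $1$ in the first case and $p=1$ in the second. In type II, take a finite projection $e\in B$ of central support $1$ and a nonzero projection $q_0\le e\otimes1$ with $q_0\precsim q$. For some $n$, the center-valued trace of $q_0$ in $eBe\vt\D$ is at least $1/n$ on a nonzero central projection $(e\otimes1)z$. Then any $p\le e$ with center-valued trace $1/n$ in $eBe$ will do.

It now suffices to show that the corner given by $(p\otimes1)z$ is absorbing. Write $Z(B)=L^\infty(X)$ and $z=1_F$, where $F\subseteq X\times[0,1]$ is Borel, and let $X_0$ be the set of $x$ whose section $F_x$ has Lebesgue measure $|F_x|>0$. Off null sets, the map
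\[
(x,t)\mapsto\big(x,\,|F_x\cap[0,t]|/|F_x|\big)
\]
is a nonsingular isomorphism of $F$ onto $X_0\times[0,1]$. It fixes the first coordinate, so it is implemented by a partial isometry in $Z(B)\vt\B$. This partial isometry commutes with $B\otimes1$, and conjugates the corner given by $(p\otimes 1)z$ onto that given by $p1_{X_0}\otimes1$, which is absorbing.
\end{proof}

We turn to the measure theory. Let $(X,\mu)$ and $(Y,\lambda)$ be standard probability spaces. A \emph{plan} is a finite positive Borel measure $\sigma$ on $X\times Y$ whose marginals are absolutely continuous with respect to $\mu$ and $\lambda$. It has Borel disintegrations
\[
\sigma=\int\delta_x\times\sigma_x\,d\mu(x)=\int\sigma^y\times\delta_y\,d\lambda(y).
\]
We call $\sigma$ \emph{forward diffuse} if almost every $\sigma_x$ has no atoms, \emph{backward diffuse} if almost every $\sigma^y$ has no atoms, and \emph{diffuse} if both hold. It is \emph{discrete} if it is carried by a Borel set whose sections in both directions are countable, and it is a \emph{matching} if it is carried by the graph of a partially defined Borel injection. Each of these properties passes to plans which are absolutely continuous with respect to $\sigma$. A nonzero plan cannot be both discrete and diffuse.

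A plan is \emph{bounded} if its marginals are at most $\mu$ and $\lambda$. If the marginals of $\sigma$ have densities $g$ and $h$, then $\max(1,g(x),h(y))^{-1}\sigma$ is an equivalent bounded plan.

\begin{lem}\label{Dich}
A plan which is not discrete has a nonzero restriction which is forward diffuse or backward diffuse.
\end{lem}

\begin{proof}
The sets $F=\{(x,y):\sigma_x(\{y\})>0\}$ and $G=\{(x,y):\sigma^y(\{x\})>0\}$ are Borel, and $F\cap G$ has countable sections. The restriction of $\sigma$ to the complement of $F$ is forward diffuse, and its restriction to the complement of $G$ is backward diffuse.
\end{proof}

The next lemma is the key technical step. It is a purification result in the tradition of Dvoretzky, Wald and Wolfowitz \cite{DWW}. Gurel-Gurevich and Peled \cite{GP} conjectured that a relation carrying a conditionally nonatomic coupling also carries a deterministic coupling with the same marginals. We require injectivity, but do not need to preserve the marginals exactly.

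\begin{lem}\label{Match}
If an analytic subset of $X\times Y$ carries a nonzero plan $\sigma$ which is discrete or diffuse, then it carries a nonzero matching.
\end{lem}

\begin{proof}
By the Lusin--Novikov theorem \cite[18.10]{Kec}, a Borel set with countable sections in both directions is a countable union of graphs of Borel injections. This settles the discrete case.

Suppose that $\sigma$ is diffuse. Regard $X$ and $Y$ as Borel subsets of $[0,1]$. After restricting $\sigma$, we may assume that it is carried by a compact subset $\Gamma$ of the given set. Let $\cl C_0$ be the set of bounded plans $\rho\ll\sigma$, and let $\cl C$ be its weak$^*$ closure in $C(\Gamma)^*$. Then $\cl C$ is a compact metrizable space of bounded plans, and the elements of $\cl C_0$ are diffuse. Define
\[
V(\rho)=\inf_{h\in C[0,1]}\int|y-h(x)|^2\,d\rho(x,y),\qquad\rho\in\cl C.
\]
This function is upper semicontinuous. The infimum is unchanged if bounded Borel functions $h$ are allowed, and $V(\rho)=0$ exactly when $y$ is $\rho$-almost everywhere a Borel function of $x$. We claim that each open set $\{V<\varepsilon\}$ is dense in $\cl C$.

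Fix $\rho\in\cl C_0$ and an integer $k$ with $k^{-2}<\varepsilon$. Let $\alpha,\beta$ be the marginals of $\rho$, and for this proof normalize $\rho_x$ and $\rho^y$ to be probability measures, defined for $\alpha$-almost all $x$ and $\beta$-almost all $y$. Partition $[0,1]$ into intervals $J_1,\dots,J_k$ of length $1/k$, and put $p_j(x)=\rho_x(J_j)$. Given $n$, take independent random variables $U_I$, uniform on $[0,1)$, indexed by the intervals $I$ of the dyadic partition of mesh $2^{-n}$. For $x\in I$, let $j(x)$ be the index $j$ for which
\[
\sum_{i<j}p_i(x)\le U_I<\sum_{i\le j}p_i(x),
\]
and define the random function
\[
f_n(x,y)=p_{j(x)}(x)^{-1}1_{J_{j(x)}}(y).
\]
The measure $f_n\rho$ has first marginal $\alpha$ and second marginal $g_n\beta$, where $g_n(y)=\int f_n(x,y)\,d\rho^y(x)$.

For $y\in J_j$ put $R(x,y)=p_j(x)^{-1/2}$. This is finite $\rho$-almost everywhere, and $\int R^2\,d\rho\le k$. At almost every point we have $\mathbb Ef_n=1$ and $\mathbb Ef_n^2=R^2$. The covariance of $f_n(x,y)$ and $f_n(x',y')$ is thus at most $R(x,y)R(x',y')$ in modulus, and by independence it vanishes if $|x-x'|>2^{-n}$. Hence
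\[
\mathbb E\int|g_n-1|^2\,d\beta\le\int\iint_{|x-x'|\le2^{-n}}R(x,y)R(x',y)\,d\rho^y(x)\,d\rho^y(x')\,d\beta(y).
\]
Since $\rho^y$ has no atoms, the right side tends to $0$ by dominated convergence. The measure $\alpha=\int\rho^y\,d\beta(y)$ has no atoms either, so the same covariance estimate gives
\[
\mathbb E\Big|\int\phi\,(f_n-1)\,d\rho\Big|^2\to0,\qquad\phi\in C(\Gamma).
\]
We can therefore choose $n$ and values of the $U_I$ so that $\|g_n-1\|_{L^1(\beta)}$ is as small as we wish, while $f_n\rho$ lies in any prescribed weak$^*$ neighborhood of $\rho$. The measure
\[
\rho'=\max(1,g_n(y))^{-1}f_n(x,y)\,\rho
\]
lies in $\cl C_0$, and $\|\rho'-f_n\rho\|\le\|g_n-1\|_{L^1(\beta)}$. Taking $h(x)$ to be the midpoint of $J_{j(x)}$ shows that $V(\rho')\le k^{-2}$. This proves the claim.

The claim also holds with $x$ and $y$ interchanged. By Baire's theorem, the nonempty open set $\cl C\setminus\{0\}$ contains a plan for which each coordinate is almost everywhere a Borel function of the other. This is a matching carried by $\Gamma$.
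\end{proof}

\section{Measures on Takesaki's groupoid}\label{sec3}

In this section $B\subseteq M\subseteq\B(H)$ is an arbitrary inclusion. Put $\wt B=B\vt\B(\ell^2)$ and $\wt M=M\vt\B(\ell^2)$, and let $P=B'\otimes1$ and $Q=M'\otimes1$ be their commutants. We identify $Z(B)$ with $Z(P)$. The central decomposition takes the form
\[
H\otimes\ell^2=L^2(X,\mu;K),\qquad Z(B)=L^\infty(X,\mu),\qquad P=\int_X^\oplus P_x\,d\mu(x),
\]
where $(X,\mu)$ is a standard probability space and each $P_x$ is a factor on $K$ with infinite commutant. Fix a sequence of unitaries $m_n$ generating $Q$, and Borel fields of unitaries $m_n(x)\in P_x$ representing them. Let
\[
\cl G=\{(y,u,x)\in X\times\cl U(K)\times X:\ uP_xu^*=P_y,\ um_n(x)u^*=m_n(y)\text{ for all }n\}.
\]
This is a groupoid with product $(y,u',z)(z,u,x)=(y,u'u,x)$, source $s(y,u,x)=x$ and range $r(y,u,x)=y$. It is a Borel set, because $uP_xu^*=P_y$ amounts to countably many commutation relations between Borel fields generating the factors and their commutants. The image $\cl R=(s,r)(\cl G)$ is an analytic equivalence relation on $X$. When $B$ is a masa it is the relation of \cite{Tak63}. The use of measures on that relation to recover operators goes back to Hahn \cite{Hahn}.

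We use three standard facts, for which see \cite[Sections IV.8 and V.3]{Tak} and \cite[18.1]{Kec}.
\begin{enumerate}[(F1)]
\item A $*$-isomorphism between factors on $K$ with infinite commutants is implemented by a unitary.
\item A $*$-isomorphism between von Neumann algebras is given, in their central decompositions and off null sets, by a nonsingular isomorphism of the base spaces and a Borel field of isomorphisms of the fibers.
\item If $\pi$ is a Borel map between standard Borel spaces and $\sigma$ is a finite measure carried by its image, then $\pi$ has a Borel section defined $\sigma$-almost everywhere.
\end{enumerate}

Call a finite positive Borel measure $\nu$ on $\cl G$ \emph{admissible} if $\bar\nu=(s,r)_*\nu$ is a plan. We say that $\nu$ is bounded, discrete, diffuse and so on when $\bar\nu$ is. We say that $\nu$ \emph{lives over} $E\subseteq X$ if $\bar\nu$ is carried by $E\times E$. A \emph{bisection} is an admissible measure carried by a Borel set on which $s$ and $r$ are injective. By (F3), if $\Omega\subseteq\cl G$ is Borel, then plans carried by $(s,r)(\Omega)$ lift to admissible measures carried by $\Omega$, and matchings lift to bisections.

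For $a\in P$, represented by a Borel field $a(x)\in P_x$, put
\[
\Omega_a=\{(y,u,x)\in\cl G:\ ua(x)u^*\ne a(y)\}.
\]
The complement of $\Omega_a$ is a subgroupoid. A bisection determines a nonsingular isomorphism $\phi\colon E\to F$ between Borel subsets of $X$ and a Borel field with $(\phi(x),u(x),x)\in\cl G$. It therefore determines a partial symmetry $\theta\colon P1_E\to P1_F$, by
\begin{equation}\label{Bis}
\theta(a)(\phi(x))=u(x)a(x)u(x)^*.
\end{equation}
By (F1)--(F3), every partial symmetry arises in this way. Thus Lemma \ref{Fix} reads
\begin{equation}\label{GNcomm}
\GN(\wt B)'=\{a\in P:\ \nu(\Omega_a)=0\text{ for every bisection }\nu\}.
\end{equation}

Let $\nu$ and $\nu'$ be bounded admissible measures. Disintegrate $\nu=\int\nu^z\,d\mu(z)$ along $r$ and $\nu'=\int\nu'_z\,d\mu(z)$ along $s$, so that $\nu^z$ and $\nu_z'$ have mass at most $1$. The \emph{convolution} $\nu'*\nu$ is the image of $\int\nu'_z\times\nu^z\,d\mu(z)$ under multiplication. It is bounded and admissible, and it is nonzero unless $r_*\nu$ and $s_*\nu'$ are mutually singular. The formulas
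\[
(\overline{\nu'*\nu})_x=\int\bar\nu'_z\,d\bar\nu_x(z),\qquad(\overline{\nu'*\nu})^y=\int\bar\nu^z\,d(\bar\nu')^y(z)
\]
show that $\nu'*\nu$ is forward diffuse if $\nu'$ is, and backward diffuse if $\nu$ is. We write $\nu^{-1}$ for the image of $\nu$ under inversion.

By the Cauchy--Schwarz inequality, a bounded admissible $\nu$ defines a contraction $T_\nu$ by
\[
\langle T_\nu\xi,\eta\rangle=\int\langle u\xi(x),\eta(y)\rangle\,d\nu(y,u,x),\qquad\xi,\eta\in L^2(X,\mu;K).
\]
Let $\cl T$ be the weakly closed linear span of these operators.

\begin{lem}\label{Talg}
The space $\cl T$ is a von Neumann algebra with $\wt B\subseteq\cl T\subseteq\wt M$, and
\[
\cl T'=\{a\in P:\ \nu(\Omega_a)=0\text{ for every admissible }\nu\}.
\]
\end{lem}

\begin{proof}
We have $T_\nu^*=T_{\nu^{-1}}$. Since $(T_\nu\xi)(z)=\int u\xi(x)\,d\nu^z(z,u,x)$, we also have $T_{\nu'}T_\nu=T_{\nu'*\nu}$. A unitary $b\in\wt B$ equals $T_\nu$, where $\nu$ is the image of $\mu$ under $x\mapsto(x,b(x),x)$. So $\cl T$ is a von Neumann algebra with $\cl T'\subseteq P$. For $a\in P$,
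\begin{equation}\label{Comm}
\langle(T_\nu a-aT_\nu)\xi,\eta\rangle=\int\langle(ua(x)-a(y)u)\xi(x),\eta(y)\rangle\,d\nu.
\end{equation}
This vanishes if $\nu(\Omega_a)=0$. Conversely, if $a\in\cl T'$, apply \eqref{Comm} to all restrictions of $\nu$ and to constant functions $\xi,\eta$ from a countable dense subset of $K$. This gives $\nu(\Omega_a)=0$ for all bounded admissible $\nu$, and hence for all admissible $\nu$. Finally each $m_n$ lies in $\cl T'$, so $\cl T\subseteq\wt M$.
\end{proof}

\begin{lem}\label{Xc}
There is a Borel partition $X=X_c\cup X_d$ with the following properties.
\begin{enumerate}[\rm(i)]
\item If $\nu$ is admissible and backward diffuse, then $s_*\nu$ is carried by $X_c$.
\item For each Borel set $E\subseteq X_c$, there is a bounded diffuse admissible measure $\kappa_E$ such that $s_*\kappa_E$ and $r_*\kappa_E$ are equivalent to $\mu|_E$.
\item Every admissible measure which lives over $X_d$ is discrete.
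\item No nonzero bisection has its source in $X_d$ and its range in $X_c$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the Borel sets $E$ for which $\mu|_E$ is equivalent to $s_*\nu$ for some backward diffuse admissible $\nu$. This family is closed under Borel subsets and countable unions. Let $X_c$ be a member of maximal measure, and let $X_d$ be its complement. Then (i) holds.

For $E\subseteq X_c$, choose such a $\nu$ to be bounded and put $\kappa_E=\nu^{-1}*\nu$. This is diffuse. Its plan is $\int\bar\nu^z\times\bar\nu^z\,d\mu(z)$, both of whose marginals are equivalent to $s_*\nu$. This proves (ii).

Part (iii) follows from Lemma \ref{Dich}, on applying (i) to the restrictions of the measure and of its inverse. If $\nu$ were a bisection as in (iv), which we may take to be bounded, then $\kappa_{X_c}*\nu$ would be nonzero with its source in $X_d$. Its backward conditional measures are images, under an injection, of measures absolutely continuous with respect to those of $\kappa_{X_c}$. It would thus be backward diffuse, contrary to (i).
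\end{proof}

\begin{pro}\label{GNT}
$\GN(\wt B)''=\cl T\cap\{1_{X_c}\}'$.
\end{pro}

\begin{proof}
By \eqref{GNcomm}, Lemma \ref{Talg} and Lemma \ref{Xc}(iv), the algebra $\GN(\wt B)'$ contains $\cl T'$ and $1_{X_c}$. This gives one containment.

Since $1_{X_c}\in\cl T$, the algebra $\cl T\cap\{1_{X_c}\}'$ is the weakly closed span of those $T_\nu$ for which $\nu$ lives over $X_c$ or over $X_d$. Fix such a $\nu$ and $a\in\GN(\wt B)'$. By \eqref{Comm}, it suffices to prove that $\nu(\Omega_a)=0$. Suppose not. After restriction, we may assume that $\nu$ is nonzero and carried by $\Omega_a$.

If $\nu$ lives over $X_d$, then it is discrete. If it lives over $X_c$, put $\kappa=\kappa_{X_c}$ and consider $\kappa*(\nu*\kappa)$, which is nonzero and diffuse. If $\kappa(\Omega_a)=0$, then this convolution is carried by $\Omega_a$, because the complement of $\Omega_a$ is a subgroupoid. If $\kappa(\Omega_a)>0$, then the restriction of $\kappa$ to $\Omega_a$ is nonzero and diffuse.

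In every case, $\Omega_a$ carries a nonzero admissible measure which is discrete or diffuse. By Lemma \ref{Match}, $(s,r)(\Omega_a)$ carries a nonzero matching. This lifts to a nonzero bisection carried by $\Omega_a$, which contradicts \eqref{GNcomm}.
\end{proof}

\begin{pro}\label{cXc}
$c_M(B)=1_{X_c}$.
\end{pro}

\begin{proof}
Suppose that $pBp\subseteq pMp$ is isomorphic to $B_0\vt\D\subseteq M_0\vt\B$, and let $1_E$ be the central support of $p$. The type I factor $\B$ splits $pH$ as $H_0\otimes L^2[0,1]$, and then $B'p=B_0'\vt\D$ and $M'p=M_0'\otimes1$. We obtain an isomorphism of $P1_E$ onto $B_0'\vt\D$ which carries $Q1_E$ into $B_0'\otimes1$. Write $Z(B_0)=L^\infty(X_0,\mu_0)$. By (F2) we may identify $E$ with $X_0\times[0,1]$, off null sets, in such a way that the isomorphism class of $(P_x,(m_n(x))_n)$ depends only on the first coordinate of $x$. By (F1), the image of $d\mu_0\,dt\,dt'$ under
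\[
(x_0,t,t')\mapsto\big((x_0,t),(x_0,t')\big)
\]
is carried by $\cl R$. It is a diffuse plan with marginals equivalent to $\mu|_E$. Lifting it to $\cl G$, we get $1_E\le1_{X_c}$ from Lemma \ref{Xc}(i). Thus $c_M(B)\le1_{X_c}$.

Now write $1_{X_c}-c_M(B)=1_E$, and suppose that $\mu(E)>0$. The product of $\bar\kappa_E$ with Lebesgue measure is a nonzero diffuse plan on $X\times(X\times[0,1])$, carried by the analytic set
\[
\{(x,(y,t)):\ x\in E,\ (x,y)\in\cl R\}.
\]
Lemma \ref{Match} gives a nonsingular isomorphism $\phi=(\phi_1,\phi_2)$ from a nonnull set $E_0\subseteq E$ onto a set $F\subseteq X\times[0,1]$, with $(x,\phi_1(x))\in\cl R$. By (F3) there is a Borel field with $(\phi_1(x),u(x),x)\in\cl G$ almost everywhere. Formula \eqref{Bis} defines an isomorphism of $P1_{E_0}$ onto $(P\vt\D)1_F$ which carries $Q1_{E_0}$ onto $(Q\otimes1)1_F$. By Lemma \ref{Quasi}, there is a nonzero projection $p\in B1_{E_0}$ whose corner is isomorphic to a corner of $B\vt\D\subseteq M\vt\B$. By Lemma \ref{Corner}, some nonzero subprojection of $p$ in $B$ has an absorbing corner. This is impossible, since $p$ is orthogonal to $c_M(B)$.
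\end{proof}

\section{Tensor products of general inclusions}\label{sec4}

Let $B\subseteq M$ be the tensor product of inclusions $B_i\subseteq M_i$, $i=1,2$. We attach a subscript $i$ to the objects of Section \ref{sec3} for $B_i\subseteq M_i$. Identifying $\ell^2\otimes\ell^2$ with $\ell^2$, we may use for $B\subseteq M$ the data
\[
(X,\mu)=(X_1\times X_2,\mu_1\times\mu_2),\qquad K=K_1\otimes K_2,\qquad P_x=P_{1,x_1}\vt P_{2,x_2},
\]
together with the generators $m_{1,n}\otimes1$ and $1\otimes m_{2,n}$ of $Q$.

\begin{lem}\label{Prod}
If $B_1'\cap M_1\subseteq B_1$, then $\cl T=\cl T_1\vt\cl T_2$, and $X_d=X_{1,d}\times X_{2,d}$ up to a null set.
\end{lem}

\begin{proof}
The hypothesis says that $Q_1'\cap P_1=Z(P_1)$. This algebra is the direct integral of the algebras $\{m_{1,n}(x_1):n\ge1\}'\cap P_{1,x_1}$. After deleting a null set from $X_1$, we may therefore assume that all of these are trivial.

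We now apply, in each fiber, the splitting argument used for subfactors in \cite{Fang,FSW}. Let $\gamma=(y,u,x)\in\cl G$. The relative commutant of $\{m_{1,n}(x_1)\otimes1:n\ge1\}$ in $P_x$ is $1\otimes P_{2,x_2}$, and likewise at $y$. So $\Ad u$ maps $1\otimes P_{2,x_2}$ onto $1\otimes P_{2,y_2}$. Taking relative commutants of these factors, we see that it also maps $P_{1,x_1}\otimes1$ onto $P_{1,y_1}\otimes1$. By (F1) there are $\gamma_i=(y_i,u_i,x_i)\in\cl G_i$ such that
\begin{equation}\label{Split}
\Ad u=\Ad(u_1\otimes u_2)\quad\text{on }P_x.
\end{equation}
The set of such triples $(\gamma,\gamma_1,\gamma_2)$ is Borel. Given an admissible measure $\nu$ on $\cl G$, (F3) lets us choose $\gamma_1,\gamma_2$ as Borel functions of $\gamma$, $\nu$-almost everywhere. The image $\nu_i$ of $\nu$ under $\gamma\mapsto\gamma_i$ is an admissible measure on $\cl G_i$.

If $a_i\in\cl T_i'$, then $\nu_i(\Omega_{a_i})=0$ by Lemma \ref{Talg}, so \eqref{Split} gives $\nu(\Omega_{a_1\otimes a_2})=0$. Thus $\cl T_1'\vt\cl T_2'\subseteq\cl T'$, and Tomita's commutation theorem gives $\cl T\subseteq\cl T_1\vt\cl T_2$. For the reverse containment, the tensor product of the operators defined by two bounded admissible measures on $\cl G_1$ and $\cl G_2$ is the operator defined by the image of their product under $(\gamma_1,\gamma_2)\mapsto(y,u_1\otimes u_2,x)$.

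Apply the last construction to $\kappa_{X_{1,c}}$ and to the image of $\mu_2$ under $x_2\mapsto(x_2,1,x_2)$. The result is backward diffuse, so $X_{1,c}\times X_2\subseteq X_c$ up to a null set. In the same way $X_1\times X_{2,c}\subseteq X_c$. Finally, let $E=X_c\cap(X_{1,d}\times X_{2,d})$ and $\nu=\kappa_E$. Each $\nu_i$ lives over $X_{i,d}$, and so is discrete. A product of two sets with countable sections has countable sections, so $\nu$ is discrete. As it is also diffuse, it is zero, and $E$ is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainA}.]
Propositions \ref{GNT} and \ref{cXc} and Lemma \ref{Prod} give
\begin{equation}\label{ExactT}
\GN(\wt B_1\vt\wt B_2)''=(\cl T_1\vt\cl T_2)\cap\{(1-c_1)\otimes(1-c_2)\}'.
\end{equation}
Take the first inclusion to be $\D\subseteq\B$ for a moment. Then $c_1=1$ and $\cl T_1=\B\vt\B(\ell^2)$. Comparing \eqref{ExactT} with Definition \ref{Defc} and using \eqref{Amp}, we find that
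\begin{equation}\label{TS}
\cl T=\cl S_M(B)\vt\B(\ell^2)
\end{equation}
for every inclusion $B\subseteq M$. Removing the factors $\B(\ell^2)$ from Proposition \ref{GNT} and from \eqref{ExactT} now gives $\GN(B_i)''=\cl S_i\cap\{c_i\}'$ and \eqref{Exact}.

(i) Put $d_i=1-c_i$, and write $\cl S_1\vt\cl S_2$ as a $4\times4$ matrix with respect to the projections $c_1\otimes c_2$, $c_1\otimes d_2$, $d_1\otimes c_2$ and $d_1\otimes d_2$. The right side of \eqref{PF} is the diagonal. By \eqref{Exact}, the left side consists of the diagonal, the blocks
\[
c_1\cl S_1c_1\vt c_2\cl S_2d_2,\qquad c_1\cl S_1d_1\vt c_2\cl S_2c_2,\qquad c_1\cl S_1d_1\vt d_2\cl S_2c_2,
\]
and their adjoints. The first block vanishes exactly when $c_1=0$ or $c_2$ is central in $\cl S_2$. The second vanishes exactly when $c_2=0$ or $c_1$ is central in $\cl S_1$, and then so does the third.

(ii) If $c_1=0$, then both conditions in (i) hold. For the converse, let $B_2\subseteq M_2$ be the masa of Example \ref{Ex}(a). Here $\cl S_2=M_2$ is a factor and $c_2=1\oplus0$, so (i) shows that \eqref{PF} forces $c_1=0$.

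(iii) Suppose that $p\ne0$, and identify $pB_1p\subseteq pM_1p$ with $B_0\vt\D\subseteq M_0\vt\B$. Then $Z(B_1)p=Z(B_0)\vt\D$ is diffuse, so $Z(B_1)$ is not atomic. Also $1\otimes\B\subseteq\GN(B_1)''$, since the normalizers of $\D$ generate $\B$. If $E$ were a normal conditional expectation of $\GN(B_1)''$ onto $B_1$ and $\omega$ a normal state on $B_0$, then $x\mapsto(\omega\otimes\mathrm{id})E(1\otimes x)$ would be a normal conditional expectation of $\B$ onto $\D$. No such map exists. Indeed, it would take the same value at $x$ and at $\sum_je_jxe_j$ for each finite partition $(e_j)$ of $1$ in $\D$. For $x$ of rank one these sums can be made arbitrarily small in norm, so the map would vanish on the compact operators.
\end{proof}

A subalgebra $B\subseteq M$ is completely singular in the sense of \cite{Fang} when $B\vt\B(L)$ has no unitary normalizers in $M\vt\B(L)$ other than its own unitaries, for every Hilbert space $L$. By \cite[Theorem 3.1]{Fang} and \cite[Lemma 3.2]{FSW}, this is equivalent to $\GN_M(B)''=B$. Singular masas have this property, by \cite[Lemma 2.2]{Fang}.

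\begin{cor}\label{Sing}
If $B_1$ is completely singular in $M_1$, then
\[
\GN_{M_1\vt M_2}(B_1\vt B_2)''=B_1\vt\GN_{M_2}(B_2)''
\]
for every $B_2\subseteq M_2$. In particular, the tensor product of two completely singular subalgebras is completely singular, and the tensor product of two singular masas is singular.
\end{cor}

\begin{proof}
We have $B_1'\cap M_1\subseteq\GN(B_1)''=B_1$, and the identity map serves as the expectation in Theorem \ref{MainA}(iii).
\end{proof}

For the next result we use a consequence of Kellerer's duality theorem \cite{Kel}; see also \cite{HS}. If a Borel subset of $X\times X$ is null for every probability measure with both marginals equal to $\mu$, then it is contained in $(N\times X)\cup(X\times N)$ for some $\mu$-null set $N$.

\begin{cor}\label{Simple}
A masa $B\subseteq M$ is singular if and only if it is simple, that is, if and only if $\cl R$ is the relation of equality on some conull subset of $X$.
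\end{cor}

\begin{proof}
If $B$ is simple, then every unitary normalizer acts trivially on $X$, and so lies in $B'\cap M=B$. This direction is due to Takesaki \cite{Tak63}.

Suppose that $B$ is singular. Then $c_M(B)=0$ by Theorem \ref{MainA}(iii), so $\cl T=\wt B$ by Propositions \ref{GNT} and \ref{cXc}. Applying Lemma \ref{Talg} to an injective function $a\in L^\infty(X)$ shows that every admissible measure is carried by $\{s=r\}$. By (F3), the set $\{(x,y)\in\cl R:x\ne y\}$ is null for every plan.

It remains to check that $\cl R$ is Borel after deleting a null set from $X$, for then Kellerer's theorem applies. Write $H=\int^\oplus H_x\,d\mu(x)$, so that $P_x\cong\B(H_x)$. As in Lemma \ref{Prod}, we may assume that the $m_n(x)$ act irreducibly on each $H_x$. Identify the spaces $H_x$ of each given dimension with one another. Then $(x,y)\in\cl R$ exactly when the dimensions agree and some nonzero contraction intertwines $m_n(x)$ and $m_n(y)$ for all $n$. These contractions form a $\sigma$-compact set in the weak operator topology, so $\cl R$ is Borel by the Arsenin--Kunugui theorem \cite[18.18]{Kec}.
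\end{proof}

The following examples illustrate the two limits mentioned in the introduction.

\begin{exm}
Let $N,N_1,N_2$ be factors with $N_1\not\cong N_2$. Take $M_i=\B(H_i)$, with $B_1'\cong N$ and $B_2'\cong N_1\oplus N_2$. By Lemma \ref{Fix}, $\GN(B_1)'=\C$ and $\GN(B_2)'=\C\oplus\C$. The same lemma shows that $\GN(B_1\vt B_2)'$ is $\C$ if $N\vt N_1\cong N\vt N_2$, and is $\C\oplus\C$ otherwise. Deciding \eqref{PF} for all pairs of inclusions thus includes deciding when $N$ can be cancelled from an isomorphism of tensor products. \hfill$\square$
\end{exm}

\begin{exm}
Following \cite{FSWW}, call a partial isometry $v$ an \emph{intertwiner} of $B$ if $vBv^*\subseteq B$ and $v^*v\in B$. The product formula for intertwiners, proved there for pairs of finite inclusions with $B_i'\cap M_i\subseteq B_i$, can fail if either hypothesis on the second inclusion is removed, even when the first inclusion is trivial.

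First let $B_1=M_1=\mathbb M_2$, and let $B_2\subseteq\mathbb M_3$ be as in Example \ref{Ex}(b). Comparison of ranks shows that the intertwiners of $B_2$ commute with $e$. But $e_{11}\otimes e$ is a minimal projection of $B_1\otimes B_2$, so any partial isometry from it onto $1\otimes f$ is an intertwiner.

For infinite algebras, let $B_1=M_1=\B(\ell^2)$ and let $B_2$ be the masa of Example \ref{Ex}(a). Intertwiners of a masa are groupoid normalizers, by maximality, so those of $B_2$ generate $\B\oplus\C$. But any partial isometry from $\ell^2\otimes L^2[0,1]$ onto $\ell^2\otimes\C$ is an intertwiner of $B_1\vt B_2$. \hfill$\square$
\end{exm}

\section{Tensor products of finite inclusions}\label{sec5}

From now on the algebras $B\subseteq M$ are finite, with a fixed faithful normal trace $\tau$ and trace preserving expectation $E_B$. For a $*$-isomorphism $\theta\colon pBp\to qBq$ put
\[
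I_\theta=\{x\in qMp:\ xb=\theta(b)x\text{ for all }b\in pBp\}.
\]
In the notation of Definition \ref{DefRatio}, this space is $fL_\theta e$. Thus $\theta$ has ratio $1$ if and only if $e\sim f$ in $L_\theta$, that is, if and only if $\theta=\Ad v$ for some $v\in\GN(B)$ with $v^*v=p$.

For a nonzero projection $r\in pBp$, let $\theta_r$ be the restriction of $\theta$ to $rBr$. We regard $Z(pBp)$ as a subalgebra of $Z(L_\theta)$ through $z\mapsto\diag(z,\theta(z))$. By \eqref{Cut},
\begin{equation}\label{Restr}
L_{\theta_r}=L_\theta\diag(r,\theta(r))\cong L_\theta z,
\end{equation}
where $z$ is the central support of $r$ in $pBp$. In particular, if $\theta$ has ratio $t$, then so does $\theta_r$.

It follows that if $B$ is abelian with minimal projections $p_j$ summing to $1$ and $M$ is a factor, then $\Lambda_M(B)$ consists of the numbers $\tau(p_j)/\tau(p_k)$. If instead $B'\cap M\subseteq B$, then $e$ and $f$ are abelian projections of $L_\theta$. When $\theta$ has a ratio they have the same central support, so they are equivalent. Hence $\Lambda_M(B)=\{1\}$ in this case.

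The first lemma is a standard intertwining argument of the kind used in \cite{Popa}.

\begin{lem}\label{Local}
Let $\theta\colon pBp\to qBq$ and $\theta'\colon p'Bp'\to q'Bq'$ be $*$-isomorphisms, and suppose that $I_\theta$ is not orthogonal to $BI_{\theta'}B$ in $L^2(M)$. Then there are nonzero partial isometries $a,b\in B$ such that $r=a^*a\le p$, $r'=aa^*\le p'$, $b^*b=\theta(r)$, $bb^*=\theta'(r')$ and
\[
b\theta(k)b^*=\theta'(aka^*),\qquad k\in rBr.
\]
If $\theta$ has ratio $t$, then so does $\theta'_{r'}$.
\end{lem}

\begin{proof}
There are $x\in I_\theta$, $x'\in I_{\theta'}$ and $b_0\in p'Bp$ with $E_B(x'b_0x^*)\ne0$. Let $b_0=a|b_0|$ be the polar decomposition, and put $r=a^*a$ and $r'=aa^*$. Since $|b_0|x^*=x^*\theta(|b_0|)$, the element $y=E_B(x'ax^*)$ is nonzero. It satisfies $y=\theta'(r')y\theta(r)$ and
\[
y\theta(k)=E_B(x'akx^*)=\theta'(aka^*)y,\qquad k\in rBr.
\]
The partial isometry $b$ in the polar decomposition of $y$ satisfies the same relations. Hence $b^*b=\theta(z_1)$ and $bb^*=\theta'(az_2a^*)$ for projections $z_1,z_2\in Z(rBr)$. Taking $k=z_1$ and $k=z_2$ in the relation for $b$ shows that $z_1=z_2$. Replacing $a$ by $az_1$ gives the first statement. Finally, $\diag(a,b)$ conjugates $L_{\theta_r}$ onto $L_{\theta'_{r'}}$ and respects the two diagonal projections.
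\end{proof}

Let $\cl I_M(B)$ be the closed linear span in $L^2(M)$ of all the sets $BI_\theta B$. The next lemma needs no hypothesis on relative commutants.

\begin{lem}\label{Tight}
If $B\subseteq M$ is the tensor product of finite inclusions $B_i\subseteq M_i$, then
\[
\GN_M(B)\subseteq\cl I_{M_1}(B_1)\otimes\cl I_{M_2}(B_2).
\]
\end{lem}

\begin{proof}
We begin with two observations about any finite inclusion. Let $\rho$ be the right action of $B$ on $L^2(M)$, let $\cl L$ be the commutant of the left action of $B$, and put $\cl A=\cl L\cap\rho(B)'$. Call a projection $g\in\cl A$ \emph{tight} if $g\cl Lg=\rho(B)g$. Tightness passes to subprojections and to equivalent projections in $\cl A$.

First, if $v\in\GN(B)$, then the projection $g$ onto $\overline{\mathrm{span}}\,BvB$ is tight. To see this, put $p=v^*v$ and $q=vv^*$. The range of $\rho(p)g$ is $\overline{Bv}$, which is isomorphic to $L^2(B)q$ as a left module through $bv\mapsto bq$. The endomorphisms of $L^2(B)q$ are the right multiplications by $qBq=vBv^*$. Hence $g\cl Lg$ and its subalgebra $\rho(B)g$ have the same compression by $\rho(p)g$. This projection has central support $g$ in $\rho(B)g$, so the two algebras coincide.

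Second, the range of a tight projection $g$ lies in $\cl I_M(B)$. If $g\ne0$, then its range contains a left submodule isomorphic to $L^2(B)q$ for some nonzero projection $q\in B$. By tightness, the projection onto this submodule is $\rho(p)g$ for a projection $p\in B$, which we may choose so that $b\mapsto\rho(b)g$ is injective on $pBp$. The endomorphisms of the submodule are then given both by $pBp$ and by $qBq$, acting on the right. So there is a $*$-isomorphism $\theta\colon pBp\to qBq$ such that the vector $\eta=q\eta p$ corresponding to $q$ satisfies $\eta b=\theta(b)\eta$ for $b\in pBp$. The truncations $\eta1_{[0,n]}(|\eta|)$ lie in $I_\theta$, and so $\eta\in\cl I_M(B)$. Thus the range of each nonzero tight projection has nonzero intersection with $\cl I_M(B)$. Applying this to the orthogonal complement of that intersection in the range of $g$ proves the observation.

Now consider the tensor product, for which $\cl L=\cl L_1\vt\cl L_2$ and $\cl A=\cl A_1\vt\cl A_2$. Let $g_i\in Z(\cl A_i)$ be the supremum of the tight projections in $\cl A_i$. By the two observations, it suffices to show that each tight $g\in\cl A$ satisfies $g\le g_1\otimes g_2$. By symmetry we need only prove that $g\le g_1\otimes1$.

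The algebra $g\cl Ag$ lies in $\rho(B)g$ and commutes with it, so $g$ is an abelian projection. Let $k_i\in\cl A_i$ be an abelian projection whose central support is the unit of the type I summand. The type I summand of $\cl A$ is the tensor product of those of the $\cl A_i$, so $g\precsim k_1\otimes k_2$. As $g_1\otimes1$ is central, we may assume that $g\le k_1\otimes k_2$. Write $k_2\cl A_2k_2=L^\infty(W)$, and regard $g$ as a field of projections $g(w)\in\cl A_1$, $w\in W$.

Let $T\in\cl L_1$. Then $g(T\otimes1)g=\rho(y)g$ for some $y$ in the central summand of $B$ on which $b\mapsto\rho(b)g$ is injective. This operator commutes with $1\otimes\rho(B_2)$, so $y\in B_1\vt Z(B_2)$. Since $\rho(Z(B_2))\subseteq Z(\cl A_2)$, we have $\rho(y)(1\otimes k_2)\in\rho(B_1)\vt L^\infty(W)$. Therefore
\[
g(w)Tg(w)\in\rho(B_1)g(w)
\]
for almost all $w$. Letting $T$ run through a countable weakly dense subset of the unit ball of $\cl L_1$, we see that almost every $g(w)$ is tight. Thus $g(w)\le g_1$ almost everywhere, as required.
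\end{proof}

\begin{proof}[Proof of Theorem \ref{MainB}.]
Write $B\subseteq M$ for the tensor product and $\Lambda_i=\Lambda_{M_i}(B_i)$. Given $*$-isomorphisms $\theta_i\colon p_iB_ip_i\to q_iB_iq_i$, let $L_i,e_i,f_i,\Delta_i$ be as in Definition \ref{DefRatio}. By Tomita's commutation theorem, $L_{\theta_1\otimes\theta_2}$ is the compression of $L_1\vt L_2$ by $e_1\otimes e_2+f_1\otimes f_2$. The center-valued trace of $L_1\vt L_2$ is $\Delta_1\otimes\Delta_2$.

Suppose first that $1\ne t\in\Lambda_1\cap\Lambda_2$, and choose $\theta_1,\theta_2$ with ratios $t$ and $t^{-1}$. Then $e_1\otimes e_2$ and $f_1\otimes f_2$ have the same center-valued trace, and so are equivalent. Hence $\theta_1\otimes\theta_2$ is implemented by a nonzero $v\in\GN(B)$ lying in the weakly closed span of $I_{\theta_1}\otimes I_{\theta_2}$. Each nonzero $w\in\GN(B_1)$ lies in $I_{\Ad w}$, and $\Ad w$ has ratio $1$. By Lemma \ref{Local}, $I_{\theta_1}$ is orthogonal to $\GN(B_1)$, and so to its weakly closed span $\GN(B_1)''$. Thus $v$ is orthogonal to $\GN(B_1)''\vt M_2$, and \eqref{PF} fails.

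Now suppose that $\Lambda_1\cap\Lambda_2=\{1\}$, and let $v\in\GN(B)$ be nonzero. By Lemma \ref{Tight}, there are $\theta_1,\theta_2$ such that $v$ is not orthogonal to $BI_{\theta'}B$, where $\theta'=\theta_1\otimes\theta_2$. Apply Lemma \ref{Local} with $\theta=\Ad v$ to obtain $a,b,r,r'$. Then $v'=bva^*$ has initial projection $r'$ and implements $\theta'_{r'}$.

Put $Z_i=Z(p_iB_ip_i)\subseteq Z(L_i)$ and $h_i=\Delta_i(e_i)$, and let $z\in Z_1\vt Z_2$ be the central support of $r'$. By \eqref{Restr}, $(e_1\otimes e_2)z\sim(f_1\otimes f_2)z$ in $L_1\vt L_2$. Taking center-valued traces gives $z(h_1\otimes h_2)=z((1-h_1)\otimes(1-h_2))$, that is,
\begin{equation}\label{hh}
z(h_1\otimes1+1\otimes h_2-1)=0.
\end{equation}
Let $z_i\in Z_i$ be the smallest projections with $z\le z_1\otimes z_2$, and let $E_1$ be a normal conditional expectation of $Z(L_1)$ onto $Z_1$. Apply $E_1\otimes\mathrm{id}$ to \eqref{hh} and subtract the result from \eqref{hh}. This gives $z((h_1-E_1(h_1))\otimes1)=0$. Slicing by a faithful normal state in the second variable, we obtain $z_1h_1=z_1E_1(h_1)\in Z_1$. Similarly $z_2h_2\in Z_2$. The projections
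\[
z_{i,\alpha}=z_i1_{\{\alpha\}}(h_i),\qquad 0\le\alpha\le1,
\]
therefore lie in $Z_i$. By Fubini's theorem, a product measure charges the line $\{(\alpha,1-\alpha)\}$ only at pairs of atoms. So \eqref{hh} implies that
\[
z\le\sum_\alpha z_{1,\alpha}\otimes z_{2,1-\alpha}.
\]

Consider a nonzero term of this sum. No nonzero projection of $Z_1$ annihilates $e_1$ or $f_1$, so $0<\alpha<1$. The restrictions of $\theta_1$ to $z_{1,\alpha}$ and of $\theta_2$ to $z_{2,1-\alpha}$ have ratios $(1-\alpha)/\alpha$ and $\alpha/(1-\alpha)$. Since $\Lambda_2$ is closed under inversion, the hypothesis forces $\alpha=1/2$. These two restrictions are then implemented by elements $w_i\in\GN(B_i)$, and $w=w_1\otimes w_2$ satisfies $w^*w\ge r'$.

Both $wr'$ and $v'$ implement $\theta'_{r'}$, so $y=w^*v'$ lies in $(B'\cap M)r'$ by \eqref{Cut}. Hence
\begin{equation}\label{Form}
vr=b^*v'a=b^*(w_1\otimes w_2)ya.
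\end{equation}
The algebra $\GN(B_1)''\vt\GN(B_2)''$ contains $B$ and $B'\cap M=(B_1'\cap M_1)\vt(B_2'\cap M_2)$, so it contains $vr$.

Finally, take a maximal orthogonal family of nonzero projections $r_j\le v^*v$ in $B$ for which $vr_j$ has the form \eqref{Form}. If $v(v^*v-\sum_jr_j)$ were nonzero, the preceding argument would apply to it and contradict maximality. Thus $v=\sum_jvr_j$ is a strongly convergent sum of elements of the form \eqref{Form}. This proves the nontrivial containment in \eqref{PF}.
\end{proof}

\begin{cor}
A finite inclusion $B_1\subseteq M_1$ satisfies \eqref{PF} for every finite inclusion $B_2\subseteq M_2$ if and only if $\Lambda_{M_1}(B_1)=\{1\}$.
\end{cor}

\begin{proof}
Given $t>0$, let $p$ be a projection of trace $(1+t)^{-1}$ in a $\mathrm{II}_1$ factor $M_2$, and let $B_2=\C p+\C(1-p)$. Then $\Lambda_{M_2}(B_2)=\{t^{-1},1,t\}$, and Theorem \ref{MainB} gives the result.
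\end{proof}

\end{document}
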